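\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bC}{\mathbf C}
\newcommand{\tC}{\widetilde{\mathbf C}}
\newcommand{\tP}{\widetilde P}
\newcommand{\bh}{\mathbf h}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\bigskip\noindent\textbf{#1}}

\title[Uniqueness of a generic transversely isotropic tensor]
{Unique determination of a generic transversely isotropic tensor in the nonlinear inverse boundary value problem for elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove global uniqueness theorems for the static inverse boundary value problem in three-dimensional transversely isotropic elasticity. The axis is known, all five moduli are unknown functions, and there is no smallness assumption. A real-analytic tensor with real and distinct characteristic roots and with $c_{13}+c_{44}\neq0$ is determined by its Dirichlet-to-Neumann map among all sufficiently differentiable transversely isotropic tensors. It follows that a generic smooth tensor in this class is determined among all smooth transversely isotropic tensors. Both results also hold with data on one side of a plane parallel to the axis.
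\end{abstract}
\maketitle

\section{Introduction and Main result}

We study the recovery of the stiffness of an anisotropic solid from static experiments on its surface. Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. A displacement $u$ in equilibrium solves
\[
Pu:=\dv(\bC\, e(u))=0,\qquad e(u)=\tfrac12(\nabla u+\nabla u^T).
\]
The elastic tensor $\bC(x)$ is a real symmetric operator on symmetric matrices, uniformly positive definite on $\overline\Omega$. If $u^f$ is the solution with boundary value $f\in H^{1/2}(\pa\Omega)$, the Dirichlet-to-Neumann map (DN map) is given by
\[
\langle\Lambda_{\bC}f,g\rangle=\int_\Omega \bC\, e(u^f):e(u^g)\,dx .
\]
For an open set $\Gamma\subset\pa\Omega$, we write $\Lambda^\Gamma_\bC$ for the restriction of this form to $f,g$ supported in $\Gamma$. The inverse problem is to determine $\bC$ from these data.

We call the $x_3$-direction vertical. A tensor is \emph{transversely isotropic} about the vertical axis if
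\begin{equation}\label{TI}
\begin{split}
\bC e:e={}&c_{11}(e_{11}+e_{22})^2+2c_{13}(e_{11}+e_{22})e_{33}+c_{33}e_{33}^2\\
&+4c_{44}(e_{13}^2+e_{23}^2)+4c_{66}(e_{12}^2-e_{11}e_{22}).
\end{split}
\end{equation}
This five-parameter model describes layered rocks, fiber composites and hexagonal crystals. All tensors in our results have the form \eqref{TI}.

For isotropic media, Nakamura and Uhlmann \cite{NU94} and Eskin and Ralston \cite{ER} proved uniqueness when the shear modulus is nearly constant. That restriction was recently removed \cite{OAI1,DD1}. Much less is known for anisotropic media. Boundary determination is studied in \cite{NU95,NTU}, and piecewise homogeneous tensors in \cite{CHN}. Extending work of Ikehata \cite{Ike}, Yang and Zhai \cite{YZ} proved that the \emph{linearized} DN map at a homogeneous isotropic tensor is injective on transversely isotropic perturbations. Diao and Durdiev \cite{DD2} determined the homogeneous backgrounds at which the linearization has a kernel. They proved local uniqueness near the other homogeneous backgrounds for pairs whose difference $\bh$ satisfies an a priori bound $\|\bh\|_{C^{0,\alpha}}\le M\|\bh\|_{L^\infty}$. In \cite{DD3} they recognize a homogeneous tensor from boundary data together with a volume integral of the unknown tensor. For transversely isotropic media and dynamic data, see \cite{dHNZ,dHUV}.

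Here we treat the nonlinear problem behind \cite{YZ}, with no smallness assumption. Put $c_*=c_{13}+c_{44}$. The \emph{characteristic roots} of $\bC$, familiar from the potential theory of such media \cite{El}, are $s_0=c_{44}/c_{66}$ and the solutions $s_1,s_2$ of
\begin{equation}\label{roots}
(c_{44}-c_{11}s)(c_{33}-c_{44}s)+c_*^2s=0 .
\end{equation}
We call $\bC$ \emph{admissible} if, at every point of $\overline\Omega$, $c_*\ne0$ and $s_0,s_1,s_2$ are real and distinct. The roots are then positive. Admissibility is an open condition. It holds, for example, if
\[
0<c_*^2<(c_{11}-c_{66})(c_{33}-c_{44}^2/c_{66}),
\]
because the left side of \eqref{roots} is then negative at $s_0$. Isotropic tensors give equality on the right. So adding any positive function to the modulus $c_{33}$ of an isotropic tensor produces an admissible tensor.

We assume throughout that $\pa\Omega$ contains no open piece of a horizontal plane. A \emph{vertical half-space} is an open half-space $\Pi$ bounded by a vertical plane. Full data correspond to $\Pi\supset\overline\Omega$.

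\bigskip
\textbf{The analytic case.} In the first theorem only one of the two tensors is analytic.

\begin{thm}\label{thm1}
There is an absolute integer $N$ with the following property. Let $\bC$ be admissible and real-analytic near $\overline\Omega$. Let $\tC\in C^N(\overline\Omega)$ be any positive definite tensor of the form \eqref{TI}. Let $\Pi$ be a vertical half-space and $\Gamma=\pa\Omega\cap\Pi$. If $\Lambda^\Gamma_{\tC}=\Lambda^\Gamma_{\bC}$, then $\tC=\bC$ in $\Omega\cap\Pi$.
\end{thm}

\textbf{The smooth case.} Since $\tC$ needs only finitely many derivatives, a category argument removes analyticity.

\begin{thm}\label{thm2}
Let $\mathcal X$ be the set of admissible tensors in $C^\infty(\overline\Omega)$, with the $C^\infty$ topology. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal X$, containing all admissible tensors analytic near $\overline\Omega$, such that for every $\bC\in\mathcal G$ and every smooth positive definite $\tC$ of the form \eqref{TI},
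\[
\Lambda_{\tC}=\Lambda_{\bC}\quad\Longrightarrow\quad\tC=\bC\ \text{ in }\Omega .
\]
More generally, for every vertical half-space $\Pi$, equality of the DN maps on $\pa\Omega\cap\Pi$ implies $\tC=\bC$ in $\Omega\cap\Pi$.
\end{thm}

The tensor $\tC$ is not assumed to be generic, admissible, close to $\bC$, or known at the boundary. To our knowledge these are the first global uniqueness theorems for the static three-dimensional problem in an anisotropic symmetry class with freely varying smooth moduli. We do not prove uniqueness for \emph{every} pair of smooth tensors, and we do not treat a tensor $\bC$ with complex or multiple roots.

Our starting point is the mixed Green kernel used in the recent solution of the scalar anisotropic Calder\'on problem \cite{OAI2}, simplified in \cite{CFKU}. The transfer of local solutions and the use of a shrinking radius with concave logarithm also appear there, and our commutator estimate in Step 7 is related to the multiplier estimate of \cite{CFKU}. Those arguments use the distance spheres of one Riemannian metric. The operator $P$ has three characteristic metrics, coupled by lower order terms. We use the analyticity of $\bC$ to separate them, by means of exact families of complex geometric optics solutions that are entire in the frequency. The two main steps show that the transfer cannot convert one mode into another (Step 6), and that the transferred families are almost polynomial in the frequency (Step 7). Section 2 proves Theorem \ref{thm1} and Section 3 proves Theorem \ref{thm2}.

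\section{Analytic case: Proof of Theorem \ref{thm1}}

Put $\bh=\tC-\bC$, with moduli $h_{11},\dots,h_{66}$. A tilde marks objects associated with $\tC$. The imaginary unit is $\ii$, dot products are complex bilinear, and $\odot$ is the symmetric tensor product. For $\zeta\in\C^3$ we write $\zeta_h=(\zeta_1,\zeta_2)$ and $\zeta'=(\zeta_2,\zeta_3)$. The coordinate vectors are $\mathbf e_1,\mathbf e_2,\mathbf e_3$.

\step{Step 1. The characteristic conics.}
In this step $\bC$ is constant and admissible. The symbol $P(\zeta)b=(\bC(\zeta\odot b))\zeta$ is
\begin{equation}\label{symbol}
\begin{split}
(P(\zeta)b)_h&=(c_{66}\zeta_h^2+c_{44}\zeta_3^2)b_h+\big((c_{11}-c_{66})\zeta_h\cdot b_h+c_*\zeta_3b_3\big)\zeta_h,\\
(P(\zeta)b)_3&=c_*\zeta_3\,\zeta_h\cdot b_h+(c_{44}\zeta_h^2+c_{33}\zeta_3^2)b_3 .
\end{split}
\end{equation}
Its determinant is $c_{11}c_{44}c_{66}\prod_j\zeta\cdot g_j\zeta$, where $g_j=\operatorname{diag}(1,1,s_j)$. The cones $\Sigma_j=\{\zeta\cdot g_j\zeta=0\}$ define three conics in $\C\mathbb P^2$. They meet only at the \emph{circular points} $(1,\pm\ii,0)$. At the other points of $\Sigma_j$, the kernel of $P(\zeta)$ is spanned by
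\[
b(\zeta)=(-\zeta_2,\zeta_1,0)\quad(j=0),\qquad
b(\zeta)=(\zeta_1,\zeta_2,\beta_j\zeta_3),\quad \beta_j=\frac{c_{11}s_j-c_{44}}{c_*}\quad(j=1,2).
\]
By \eqref{roots}, $\beta_1\beta_2=1$. Since $\beta_1\neq\beta_2$, we have $\beta_j\ne0,-1$. The two vectors $(-s_j,\beta_j)$ are linearly independent. Put $e(\zeta)=\zeta\odot b(\zeta)$.

Let $\kappa\in\C^3\setminus0$ be noncircular. A projective line through $\kappa$ is \emph{good} if it meets the conics in six distinct points and, unless $\kappa\parallel\mathbf e_3$, misses $\mathbf e_3$. At most nine lines through $\kappa$ are not good.

\begin{lemma}\label{alg}
Let $\bh$ be a complex constant tensor of the form \eqref{TI} and $\kappa\in\C^3\setminus0$. Either of the following conditions implies $\bh=0$.

\textup{(a)} $\kappa$ is noncircular, and for each $j$ some $\omega\in\Sigma_j$ lies on a good line whose five other points $\zeta$ on the conics satisfy $\bh e(\omega):e(\zeta)=0$.

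\textup{(b)} For each $j$ there are $19$ projectively distinct $\omega\in\Sigma_j$ with $\omega_3\neq0$ for which
\begin{equation}\label{div}
P(\sigma\omega+\kappa)a(\sigma)=-(\bh e(\omega))(\sigma\omega+\kappa)
\end{equation}
has a polynomial solution $a(\sigma)$.
\end{lemma}

\begin{proof}
Normalize $\omega\in\Sigma_j$ and $\zeta\in\Sigma_i$ by $\omega_3=\zeta_3=1$. Put $p=\omega_h\cdot\zeta_h$ and $m=\omega_1\zeta_2-\omega_2\zeta_1$. Then $\bh e(\omega):e(\zeta)$ equals
\begin{align*}
&h_{44}p+h_{66}(p^2-m^2)&&(i=j=0),\\
&m\big((1+\beta_i)h_{44}+2ph_{66}\big)&&(j=0,\ i\ge1),\\
&h^{ij}+(1+\beta_i)(1+\beta_j)p\,h_{44}-2m^2h_{66}&&(i,j\ge1),
\end{align*}
where $h^{ij}=h_{11}s_is_j-h_{13}(s_i\beta_j+s_j\beta_i)+h_{33}\beta_i\beta_j$.

(a) For $i\ne j$ the two points on $\Sigma_i$ give different values of $p$, since the line is not tangent to $\Sigma_j$. If $\kappa\not\parallel\mathbf e_3$, then $m\ne0$, and the second formula gives $h_{44}=h_{66}=0$. If $\kappa\parallel\mathbf e_3$, then $m=0$ and $p\neq0$. The third formula with $i\neq j$ gives $h_{44}=0$, and the first gives $h_{66}=0$. In both cases all $h^{ij}$ now vanish, so $h_{11}=h_{13}=h_{33}=0$.

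(b) If $\kappa$ is noncircular, then for each $j$ one of the given $\omega$ spans a good line with $\kappa$. Pairing \eqref{div} with $b(\zeta)$ at the five other points gives (a).

Let $\kappa$ be circular and $j\ge1$. Then $\omega_h\cdot\kappa_h\ne0$. Pairing \eqref{div} at $\sigma=0$ with $\mathbf e_3,\kappa\in\ker P(\kappa)$ gives $h_{44}=h_{66}=0$. The horizontal part of the right side is now $-t_j\zeta_h$, where $\zeta=\sigma\omega+\kappa$ and $t_j=\beta_jh_{13}-s_jh_{11}$. At $\sigma=0$ this gives $(c_{11}-c_{66})\kappa\cdot a(0)=-t_j$. Pairing the horizontal part with $\zeta_h$ and differentiating at $\sigma=0$ gives $c_{11}\kappa\cdot a(0)=-t_j$. Hence $t_1=t_2=0$, so $h_{11}=h_{13}=0$. For $j=1$ the line meets $\Sigma_2$ at a point with $\sigma\neq0$. This gives $h^{12}=0$ and $h_{33}=0$.
\end{proof}

\step{Step 2. Boundary determination.}
We show that $\pa^\gamma\bh=0$ on $\Gamma$ for $|\gamma|\le N$. At each order it suffices to treat points $x^0\in\Gamma$ whose inner normal $\nu$ is not vertical, since they are dense. Freeze the coefficients at $x^0$.

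For $\xi\in\nu^\perp\otimes\C$, let $z_j^\pm$ be the two solutions of $\ii\xi+z\nu\in\Sigma_j$. For real $\xi\ne0$ we label them so that $\pm\Re z_j^\pm>0$. Their discriminant is a constant multiple of $D_{s_j}$, where
\[
D_s(\xi)=s\,m_h^2+m_3^2,\qquad m=\nu\times\xi .
\]
For $s>0$ this form has two simple projective zeros. For distinct $s,\tilde s\in\C$, the forms $D_s$ and $D_{\tilde s}$ have no common projective zero, since $\nu$ is not vertical. Therefore continuation along a loop around one zero of $D_{s_j}$ interchanges $z_j^\pm$ and fixes the other four roots.

Write the frozen equation for $e^{\ii\xi\cdot x}U(\nu\cdot x)$ as a first order system for displacement and traction. Its $6\times6$ matrix $\mathbf N(\xi)$ is polynomial in $\xi$ and has eigenvalues $z_j^\pm$. For real $\xi\ne0$, the stable subspace is the graph of the principal symbol of the DN map, up to sign \cite{NU95}. So $\mathbf N$ and $\widetilde{\mathbf N}$ have the same stable subspace. By the symmetry $x\mapsto-x$ they also have the same unstable subspace.

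By continuation, $\widetilde{\mathbf N}$ preserves every sum of three eigenlines of $\mathbf N$, one for each $j$. Taking intersections, it preserves each eigenline. Its eigenvalue on the eigenline of $z_j^-$ is a root associated with some $\tilde s_i$. Along the above loop this eigenvalue changes from stable to unstable. Thus $D_{\tilde s_i}$ vanishes at the encircled point, so $\tilde s_i=s_j$ and the eigenvalue is $z_j^-$. It follows that $\widetilde{\mathbf N}=\mathbf N$. The blocks of $\mathbf N$ determine $P(\zeta)$, so $\bh(x^0)=0$ by \eqref{symbol}.

Suppose inductively that $\bh=t^m\bh_m+o(t^m)$ along $\Gamma$, where $t$ is the distance to $\pa\Omega$ and $1\le m\le N$. We use localized oscillating data as in \cite{KV}. In boundary normal coordinates at $x^0$, let $f_\tau=\chi(\tau^{1/2}y)e^{\ii\tau\xi\cdot y}f_0$, with $\xi\neq0$ real and $\|\chi\|_{L^2}=1$. Let $u_\tau$ be the corresponding solution for $\bC$. The energy estimate gives
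\[
0=\langle(\Lambda_{\tC}-\Lambda_\bC)f_\tau,\bar f_\tau\rangle
=\int_\Omega\bh e(u_\tau):\overline{e(u_\tau)}\,dx+O\big(\|\bh e(u_\tau)\|_{L^2}^2\big).
\]
Since $\bC$ is smooth, $u_\tau$ has the usual boundary layer expansion. Its leading term is the rescaled decaying solution $u_0$ of the frozen equation with data $e^{\ii\xi\cdot y}f_0$. The last term is thus $O(\tau^{-2m})$. Multiplying by $\tau^m$ and letting $\tau\to\infty$ gives
\[
\int_0^\infty t^m\,\bh_m(x^0)e(u_0):\overline{e(u_0)}\,dt=0 .
\]
By polarization, $\bh_m(x^0) e(\ii\xi+z_j^-\nu):e(\ii\xi+z_i^+\nu)=0$ for all $i,j$. Continuation gives this relation for any two distinct roots. Lemma \ref{alg}(a) with $\kappa=\nu$ yields $\bh_m(x^0)=0$, which completes the induction.

\step{Step 3. A local problem and a Carleman estimate.}
Suppose that $\bh\not\equiv0$ in $\Omega\cap\Pi$. After a rotation about the vertical axis and a translation,
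\begin{equation}\label{supp}
\Pi=\{x_1<c_0\},\quad c_0>0,\qquad 0\in\supp\bh\subset\{x_1\ge0\}.
\end{equation}
We will reach a contradiction by proving that $\bh=0$ near $0$.

Let $\Omega_1=\Omega\cup(\Omega'\cap\{x_1<c_0/2\})$, where $\Omega'$ is a small neighborhood of $\overline\Omega$. By Step 2, the zero extension of $\bh$ belongs to $C^N(\Omega_1)$. Let $G,\widetilde G$ be the kernels of the Dirichlet inverses of $P,\tP$ in $\Omega_1$. Equality of the DN maps on $\Gamma$ gives $G=\widetilde G$ when both variables lie outside $\overline\Omega$. Every component of $\Omega_1\cap\{x_1<0\}$ meets that set, and there $P=\tP$ has analytic coefficients. Hence
\begin{equation}\label{GG}
G(x,y)=\widetilde G(x,y)\qquad(x_1<0,\ y_1<0).
\end{equation}

From now on $\Sigma_j,g_j,s_j$ refer to $\bC(0)=\tC(0)$. We add an auxiliary number $s_3=\tilde s_3>0$ different from $s_0,s_1,s_2$, and define $g_3,\Sigma_3$ accordingly. After a dilation about $0$, both tensors are within $\eps$ of $\bC(0)$ in $C^N$ on any fixed ball, with $\eps$ as small as we please. The constants in $\lesssim$ and $O(\cdot)$ are independent of the dilation. Those in $O_*(\cdot)$ may depend on it and on both tensors, but not on the large parameters.

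Let $p_i=\pa_1^2+\pa_2^2+\pa_3\tilde s_i(x)\pa_3$ for $0\le i\le3$. For constant coefficients, \eqref{symbol} shows that $\pa_1(Pw)_2-\pa_2(Pw)_1=c_{66}p_0\theta_0$, where $\theta_0=\pa_1w_2-\pa_2w_1$. It also gives
\[
\begin{pmatrix}\dv_h(Pw)_h\\ \pa_3(Pw)_3\end{pmatrix}
=\left[\begin{pmatrix}c_{11}&c_*\\0&c_{44}\end{pmatrix}\Delta_h+
\begin{pmatrix}c_{44}&0\\c_*&c_{33}\end{pmatrix}\pa_3^2\right]
\begin{pmatrix}\dv_hw_h\\ \pa_3w_3\end{pmatrix}.
\]
This pencil has eigenvalues $s_1,s_2$. Diagonalizing it for $\tC(x)$ gives independent combinations $\theta_1,\theta_2$ of $\dv_hw_h$ and $\pa_3w_3$. Both $\Delta_hw_h$ and $\pa_3^2w_3$ are first order expressions in $\theta=(\theta_0,\theta_1,\theta_2)$. The equation then expresses $\pa_3^2w_h$ and $\Delta_hw_3$. Consequently
\begin{equation}\label{red}
p_i\theta_i=\mathcal O^1\tP w+\eps\mathcal O^2w\quad(i\le2),\qquad
p_3w=\mathcal O^1\theta+\mathcal O^0\tP w+\eps\mathcal O^1w .
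\end{equation}
Here $\mathcal O^l$ denotes a differential operator of order at most $l$ with coefficients bounded in $C^{N-3}$. This reduction is analogous to the one used for the Lam\'e system in \cite{DR}.

We need an estimate for functions of $x\in\R^3$ and of a parameter $\omega\in\C^l$, where $l=0$ is allowed. For a real weight $\psi$, put
\[
\|w\|_{s,\tau}=\sum_{|\gamma|\le s}\tau^{s-|\gamma|}\|e^{-\tau\psi}\pa^\gamma w\|_{L^2},
\]
with derivatives in all real variables.

\begin{lemma}\label{carl}
Let $\psi$ be smooth near a point at which $\nabla_x\psi\ne0$. Suppose that at this point, for each $0\le i\le3$ and each $\zeta\in\Sigma_i$ with $\Re\zeta=\nabla_x\psi$, some constant field
\[
V=(g_i\zeta)\cdot\pa_x+\lambda\cdot\pa_{\bar\omega},\qquad\lambda\in\C^l,
\]
satisfies $V\bar V\psi<0$. Then, for small $\eps$, large $\tau$, and $w$ supported in a fixed neighborhood of the point,
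\[
\|w\|_{2,\tau}\lesssim\|\tP w\|_{1,\tau}+\|\pa_{\bar\omega}w\|_{2,\tau}.
\]
\end{lemma}

\begin{proof}
After conjugation by $e^{\tau\psi}$, the system $(p_i,\pa_{\bar\omega})$ is semiclassically elliptic off a compact characteristic set. Near a characteristic point consider the conjugate $A$ of $p_i+2\tau\lambda\cdot\pa_{\bar\omega}$. The principal symbol of $[A^*,A]$ there is a positive multiple of $-V\bar V\psi+O(\eps)$. G\aa rding's inequality and a microlocal partition of unity give, as in \cite[Chapter 28]{Ho},
\[
\tau^{-1/2}\|f\|_{2,\tau}\lesssim\|p_if\|_{0,\tau}+\|\pa_{\bar\omega}f\|_{1,\tau}.
\]
Apply this to \eqref{red}. Up to the right side of the asserted estimate, we obtain
\[
\|w\|_{2,\tau}\lesssim\tau^{1/2}\|\theta\|_{1,\tau}\le\tau^{-1/2}\|\theta\|_{2,\tau}\lesssim\eps\|w\|_{2,\tau}.
\]
The last term is absorbed.
\end{proof}

With $l=0$, the lemma applies at $0$ to $\psi=\nu\cdot x-K(\nu\cdot x)^2+|x|^2$, for every unit vector $\nu$ and large $K$. Indeed, $\zeta$ is bounded and $\Re(\nu\cdot g_i\zeta)=\nu\cdot g_i\nu>0$. The usual cutoff argument then gives propagation of smallness. If $X$ is bounded, open and connected, $X_0\subset X$ is open and nonempty, and $X_1\Subset X$, then solutions of $\tP w=0$ in $X$ satisfy
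\begin{equation}\label{three}
\sup_{X_1}|w|\le C\,(\sup_{X_0}|w|)^{\varsigma}(\sup_X|w|)^{1-\varsigma},\qquad 0<\varsigma<1 .
\end{equation}
The same constants serve for all sufficiently small dilated and translated copies of these sets near $0$.

\step{Step 4. Transfer of local solutions.}
By \eqref{GG} we may define, for $x\ne y$,
\[
H(x,y)=\widetilde G(x,y)\quad(y_1<0),\qquad H(x,y)=G(x,y)\quad(x_1<0).
\]
Its columns solve $\tP$ in $x$ and its rows solve $P$ in $y$. We continue $H$ by Hartogs' method. We work at a small scale near $0$, normalized to be $1$.

Suppose $H$ has been continued, boundedly and with these properties, to $X\times B(y^0,\eta)$. Assume that $\operatorname{dist}(y^0,X)\ge1/4$ and that $X_0=X\cap\{x_1<0\}$ is nonempty. By interior analytic estimates for $P$, the Taylor coefficient $\pa_y^\gamma H(x,y^0)/\gamma!$ is $O_*((C/\eta)^{|\gamma|})$ on $X$ and $O_*(C^{|\gamma|})$ on $X_0$. By \eqref{three} it is $O_*((C\eta^{\varsigma-1})^{|\gamma|})$ on $X_1$. If $\eta$ is small in terms of $C$ and $\varsigma$, the Taylor series continues $H$ to $X_1\times B(y^0,4\eta)$. We use this in two ways, for points $p$ with $p_1=0$.

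First, move $y^0$ along the sphere $|y-p|=1$, starting at $p-\mathbf e_1$. Take $X=B(p,2^{-l})$ and $X_1=B(p,2^{-l-1})$ at the $l$th move. After boundedly many moves, $H$ is defined for $x\in B(p,2/L)$ and $y$ near the whole sphere, with $L>2$ independent of the scale. The pieces agree on overlaps, also between different scales. Indeed they agree when $x_1<0$, and \eqref{three} applies.

Second, take $X=\{1/2<|x-p|<4L\}$, $X_1=\{3/4<|x-p|<3L\}$ and $y^0=p-2\eta\mathbf e_1$. This continues $H(x,\cdot)$ to $B(p,2\eta)$ for $x\in X_1$. These pieces agree with each other and with the previous ones by analyticity in $y$.

Together these continuations give $c\in(0,1)$ with the following property. Put
\[
\mathcal K=\{|y|\le L,\ y_1\ge c\},\qquad \mathcal K_x=(0,x')+x_1\mathcal K\quad(x_1>0),\qquad \mathcal K_x=\{x\}\quad(x_1\le0).
\]
For $x$ near $0$, the kernel $H(x,\cdot)$ solves $P$ in a fixed ball minus $\mathcal K_x$. It is jointly defined and bounded near each such pair $(x,y)$.

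Let $Pu=0$ in a ball about $0$, and let $\chi$ be a cutoff in that ball equal to $1$ near $0$. On a smaller ball define
\[
\mathcal Tu(x)=\int H(x,y)P(\chi u)(y)\,dy,\qquad \mathcal Au=\mathcal Tu-u .
\]
Then $\tP\mathcal Tu=0$, so
\begin{equation}\label{A}
\tP\mathcal Au=-\dv(\bh e(u)),\qquad \mathcal Au=0\quad\text{for }x_1\le0 .
\end{equation}
By Green's formula, $\chi$ may be replaced by any cutoff equal to $1$ near $\mathcal K_x$. Hence $\mathcal Tu$ is bounded near $x$ by a constant times the supremum of $|u|$ over any prescribed neighborhood of $\mathcal K_x$.

\step{Step 5. Entire families of solutions.}
Fix $j\in\{0,1,2\}$. For $\alpha\in\C/2\pi\mathbb Z$, put $\omega(\alpha)=(\cos\alpha,\sin\alpha,\ii s_j^{-1/2})$. The Cauchy--Kovalevskaya theorem gives a holomorphic $\Phi(x,\alpha)$ with
\[
(\nabla_h\Phi)^2+s_j(x)(\pa_3\Phi)^2=0,\qquad \Phi|_{x_3=0}=x_1\cos\alpha+x_2\sin\alpha,\qquad\nabla\Phi(0,\alpha)=\omega(\alpha).
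\]
Here $s_j(x)$ is the root of $\bC(x)$. All objects in this step exist for small $x$, uniformly for $\alpha$ in compact sets.

Write $e^{-\sigma\Phi}Pe^{\sigma\Phi}=\sigma^2L_2+\sigma L_1+L_0$, and solve the transport equations
\[
L_2b_m+L_1b_{m-1}+L_0b_{m-2}=0,\qquad b_{-1}=b_{-2}=0,\qquad b_0(0,\alpha)=b(\omega(\alpha)).
\]
They have holomorphic solutions with $|b_m|\le C^{m+1}m!$. This is the classical convergence of progressing waves \cite{Lu}, and we recall the reason. The symmetric matrix $L_2$ has rank two and kernel $\C b$. So the component of $b_m$ in a fixed complement of $b$ is determined algebraically. The coefficient of $b$ is determined by $b\cdot(L_1b_m+L_0b_{m-1})=0$, with zero data on $x_3=0$ when $m\geq1$. This is an ordinary differential equation along $g_j(x)\nabla\Phi$, which is transversal to $x_3=0$. Straighten this field to $\pa_{y_3}$, and put $\mathfrak d=\varrho-|y_h|-|y_3|$ for a small $\varrho>0$. On functions bounded by $\mathfrak d^{-m}$, a derivative costs $O(m/\mathfrak d)$ and an integration in $y_3$ gains $O(\mathfrak d/m)$. Induction gives $|b_m|\le C^{m+1}(m/\mathfrak d)^m$.

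For small $x,z,z_*$, set
\[
R(x,z)=\sum_{m\ge0}b_m\frac{(\Phi-z)^m}{m!},\qquad u_{\sigma,z_*}(x)=\int_{z_*}^{\Phi(x)}R(x,z)e^{\sigma z}\,dz .
\]
Both have the form $\sum b_mf_m(\Phi)$ with $f_m'=f_{m-1}$, so both solve $Pu=0$. Put $S(\cdot,z)=\mathcal AR(\cdot,z)$ and
\[
a(x,\sigma,\alpha)=e^{-\sigma\Phi}\Big(\mathcal Au_{\sigma,z_*}-\int_{z_*}^{\Phi}S(x,z)e^{\sigma z}\,dz\Big)=\sum_{l\ge0}a_l(x,\alpha)\sigma^l .
\]
Differentiation shows that $a$ does not depend on $z_*$. It is entire in $\sigma$, holomorphic in $\alpha$, of class $C^{N-1}$ in $x$, and zero for $x_1\le0$.

Apply $\tP$ to $e^{\sigma\Phi}a$, use \eqref{A}, and then set $z_*=\Phi(x)$. All integrals disappear, and we get
\begin{equation}\label{eqa}
\tP(e^{\sigma\Phi}a)=e^{\sigma\Phi}(F_0+\sigma F_1).
\end{equation}
With $e_0=\nabla\Phi\odot b_0$, the coefficients are
\begin{equation}\label{F}
F_1=-(\bh e_0)\nabla\Phi+\mathcal O^0S,\qquad F_0=-\dv(\bh e_0)+\mathcal O^0(\bh,S,\pa_xS,\pa_zS),
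\end{equation}
where $S$ and its derivatives are evaluated at $z=\Phi(x)$.

\step{Step 6. Absence of mode conversion.}
We regard $a$ as a function of $\omega=\sigma\omega(\alpha)\in\Sigma_j\cap\{\omega_3\ne0\}$. Define
\[
\Theta(x,\omega)=\limsup_{\substack{\tau\to\infty\\(\hat x,\hat\omega)\to(x,\omega)}}\frac{\log^+|a(\hat x,\tau\hat\omega)|}\tau,\qquad
I(\omega)=\Re\omega_1+\limsup_{\substack{x\to0,\ x_1>0\\ \hat\omega\to\omega}}\frac{\Theta(x,\hat\omega)}{x_1}.
\]
Taking $z_*=\Phi(x)$ and using Step 4, we have $\Theta(x,\omega)\le\max_{y\in\mathcal K_x}\Re\big(\sigma(\Phi(y)-\Phi(x))\big)$. Thus $\Theta=0$ for $x_1\le0$, and
\begin{equation}\label{Ibound}
\Re\omega_1\le I(\omega)\le\max_{y\in\mathcal K}\Re\omega\cdot y .
\end{equation}
The function $I$ is positively homogeneous of degree one. It is plurisubharmonic, since it is built from $\log^+|a|$ by regularized suprema and decreasing limits.

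\begin{lemma}\label{ind}
$I(\omega)=\Re\omega_1$.
\end{lemma}

\begin{proof}
Where $\omega_1\ne0$ we use $\omega'\in\C^2$ as a coordinate. Suppose a smooth function $W$ touches $I$ from above at a point $\omega^0$ with $\omega_1^0\ne0$ and $\Re\omega^{0\prime}\neq0$. Define $q=(q_2,q_3)\in\C^2$ by $dW=\Re(q\cdot d\omega')$ at that point. Put
\[
\Sigma_i^*=\{q:1+q_2^2+q_3^2/s_i=0\},\qquad q^{(j)}=\pa\omega_1/\pa\omega'=-(\omega_2,s_j\omega_3)/\omega_1\in\Sigma_j^* .
\]

\smallskip
\emph{(i) We have $q\in\Sigma_i^*$ for some $0\le i\le3$.}
If $I(\omega^0)=\Re\omega^0_1$, then $q=q^{(j)}$ by \eqref{Ibound}. So assume that $I(\omega^0)>\Re\omega_1^0$ and that $q$ lies on no $\Sigma^*_i$. We may take the contact to be strict. Near $(X,\omega)=(\mathbf e_1,\omega^0)$ consider the weight
\[
\psi(X,\omega)=\Re\omega'\cdot X'+X_1W(\omega)+\eta|X-\mathbf e_1|^2 .
\]
For $v=g_i\zeta$ with $\zeta\in\Sigma_i\setminus0$, we have $2\pa_{\omega'}(v\cdot\nabla_X\psi)=v'+v_1q$ at the base point. This is nonzero, since otherwise $v\cdot g_i^{-1}v=0$ would give $q\in\Sigma_i^*$. Take for $\lambda$ a small negative multiple of $v'+v_1q$, and then take $\eta>0$ small. The hypothesis of Lemma \ref{carl} holds.

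Choose points $x^n\to0$ and $\omega^n\to\omega^0$ realizing the limit superior in $I(\omega^0)$. Put $t_n=x_1^n$ and $p^n=x^n-t_n\mathbf e_1$, and rescale by $x=p^n+t_nX$. Consider
\[
w=e^{\tau\Phi_n}a(x,\tau\omega/t_n),\qquad \Phi_n=\sigma\big(\Phi(x,\alpha)-\Phi(p^n,\alpha)\big)/t_n .
\]
This is holomorphic in $\omega$, and $\Phi_n\to\omega\cdot X$. The functions $\Theta_n=\Theta(x,\omega)/t_n+\Re\Phi_n-\psi$ satisfy $\Theta_n(\mathbf e_1,\omega^n)\to0$. Their upper limit is at most $X_1(I-W)-\eta|X-\mathbf e_1|^2$.

Let $\chi$ be a cutoff with small support, equal to $1$ near the base point. There is $c'>0$ such that, for large $n$, we have $\Theta_n\le-2c'$ near $\supp d\chi$ and $\Re\Phi_n-\psi\le-2c'$ near $\supp\chi$. By \eqref{eqa}, interior estimates and Lemma \ref{carl}, $\|\chi w\|_{2,\tau}=O_*(e^{-c'\tau})$ for each large $n$. Sobolev embedding in $X$ and the mean value property in $\omega$ give $\Theta_n\le-c'$ in a fixed neighborhood of the base point. This is a contradiction.

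\smallskip
\emph{(ii) If the real Hessian of $W$ at $\omega^0$ is not positive semidefinite, then for some $i$ and some $z\neq0$,}
\begin{equation}\label{true}
z^2+\omega_2^2+s_i\omega_3^2=0,\qquad q=-(\omega_2,s_i\omega_3)/z,\qquad I=\Re z\qquad\text{at }\omega^0 .
\end{equation}
Homogeneity gives $I=\Re(q\cdot\omega')$ at every contact point. So \eqref{true} holds if $q\in\Sigma_i^*$ and $\omega'$ is parallel to the complex normal $(q_2,q_3/s_i)$ of $\Sigma_i^*$. Suppose this happens for no $i$.

Identify $\C^2$ with $\R^4$ and form, locally, $I^\delta(y)=\sup_{\hat y}\big(I(\hat y)-|y-\hat y|^2/2\delta\big)$. This function is semiconvex and subharmonic. At almost every $y$ it has a Hessian $\mathsf H$, and the supremum is attained at $\hat y=y+\delta\nabla I^\delta$. By (i), $\nabla I^\delta$ takes values in finitely many smooth complex curves. Hence, almost everywhere, the range of $\mathsf H$ is tangent to one of them, and $\ker\mathsf H$ contains its complex normal line.

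Homogeneity of $I$ gives $I^\delta=y\cdot\nabla I^\delta+\frac\delta2|\nabla I^\delta|^2$. Differentiating, we find $\mathsf H\hat y=0$. When $(\hat y,\nabla I^\delta)$ is close to $(\omega^{0\prime},\nabla W(\omega^0))$, the kernel of $\mathsf H$ thus has dimension at least three. Since $\operatorname{tr}\mathsf H\ge0$, we get $\mathsf H\ge0$.

Make the contact strict by a quartic term. Jensen's lemma \cite[Appendix]{CIL} provides such points $y$, tending to $\omega^{0\prime}$ as $\delta\to0$, at which $\mathsf H\le\nabla^2W(y)$. Therefore $\nabla^2W(\omega^0)\ge0$, which proves (ii).

\smallskip
\emph{(iii) $I\le0$ when $\Re\omega_1<0$ and $\Re\omega_3\ne0$.}
Suppose $I(\omega^*)>0$ at such a point. Consider the part of $\Sigma_j$ where $\Re\omega_1\le0$ and $|\Re(\omega'-\omega^{*\prime})|\le|\Re\omega_3^*|/2$. There $I$ is bounded above and tends to $-\infty$ at infinity. This follows from \eqref{Ibound}, since $y_1\ge c$ on $\mathcal K$ and $|\Im\omega|\asymp|\Re\omega|$ on $\Sigma_j$. Put
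\[
W=J(\Re\omega_1)+K'|\Re(\omega'-\omega^{*\prime})|^2 .
\]
Here $J$ is smooth, $J>0$, $J'>0$ and $J(\Re\omega_1^*)<I(\omega^*)$, while $J(0)$ and $K'$ are large. Then $I-W$ has a positive interior maximum, at a point where $I>0$.

At this point choose $\xi=(\xi_2,\xi_3)\in\R^2\setminus0$ such that $\Re\dot\omega_1=0$ along the line $\omega'+\ii t\xi$. Differentiating the equation of $\Sigma_j$ twice gives
\[
\omega_1\ddot\omega_1=\xi_2^2+s_j\xi_3^2+|\dot\omega_1|^2>0 .
\]
Hence $\ddot W=J'\Re\ddot\omega_1<0$, and \eqref{true} holds. For any $z,q$ as in \eqref{true}, subtracting $\bar\omega'\cdot q$ from $\omega'\cdot q=z$ gives
\[
-2\Im\omega'\cdot\Im q=\Big(1+\frac{|\omega_2|^2+s_i|\omega_3|^2}{|z|^2}\Big)\Re z .
\]
The same identity holds for $\omega_1,q^{(j)},s_j$ in place of $z,q,s_i$. The form of $W$ gives $\Im q=J'\Im q^{(j)}$. So $I=\Re z$ has the sign of $\Re\omega_1$, a contradiction.

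\smallskip
\emph{(iv) Conclusion.}
Fix $\alpha$ with $\cos\alpha\ne0$. The function $\sigma\mapsto I(\sigma\omega(\alpha))$ is subharmonic and homogeneous of degree one, hence convex. By (iii) it is the support function of a segment on a ray. That is, $I=t_\pm(\alpha)\Re\omega_1$ for $\pm\Re\omega_1>0$, with $t_\pm\ge0$.

Suppose $t(\alpha)$ is smooth and $\pm t$ touches $\pm t_\pm$ from above. Then $t(\alpha)\Re\omega_1$ has a positive semidefinite complex Hessian in $(\omega_1,\alpha)$ at the contact. Its first diagonal entry is zero, so $dt=0$. An upper semicontinuous function with this property is locally constant, so $t_\pm$ are locally constant. Now (i) gives $t_\pm q^{(j)}\in\Sigma_i^*$ on an open set, for some $i$. This reads
\[
(1-t_\pm^2)\omega_2^2+s_j(1-t_\pm^2s_j/s_i)\omega_3^2=0,
\]
so $t_\pm=1$. The case $\cos\alpha=0$ follows by plurisubharmonicity.
\end{proof}

By the lemma, $\Theta(x,\omega)=o(x_1)|\sigma|$ as $x\to0$, uniformly for $\alpha$ in compact sets. We dilate $x$, $\Phi$ and $z$ together, and rescale $\sigma$ so that $\sigma\Phi$ is unchanged. Then, on any fixed ball and compact set of $\alpha$, we can arrange that
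\begin{equation}\label{small}
\pa_x^\gamma a=O_*(e^{\eps|\sigma|})\quad(|\gamma|\le4),\qquad \Phi=\omega(\alpha)\cdot x+O(\eps),\qquad \nabla_xR=O(\eps).
\end{equation}
The last two bounds hold with any fixed number of derivatives.

\step{Step 7. An estimate with a shrinking radius.}
Fix $19$ distinct numbers in $(0,\pi/2)$, and let $\alpha_0$ denote any of them. Put
\[
\varphi(x)=x_1-Kx_1^2+|x|^2,\qquad\rho(x,\alpha)=\varphi(x)+|\alpha-\alpha_0|^2 .
\]
Choose $K$ so large that Lemma \ref{carl} applies to $\varphi$ and that $K|v_1|^2>2|v|^2$ for all the vectors $v=g_j\omega(\alpha_0)$. We work in a small ball $B=\{|x|^2<5\rho_0\}$. On $B\cap\{x_1\ge0\}$ we have $\varphi\ge x_1/2+|x|^2$ and $\pa_1\varphi\ge1/2$. All unknown functions below vanish for $x_1\le0$.

For large $\tau$ and small $\eps_1$, put
\[
\delta=\frac{10\pi}\tau,\qquad M(s)=10\int_s^\infty\frac{dt}{t^2+\delta^2},\qquad r(s)=\eps_1\exp\int_1^sM(t)\,dt .
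\]
Then $M(-s)=\tau-M(s)$, and $M(s)=10/(s+\delta)+O(\delta/(s+\delta)^2)$ for $s\ge0$. So for $|s|\le1$,
\begin{equation}\label{r}
r(s)\asymp\eps_1(|s|+\delta)^{10}e^{\tau\min(s,0)},\qquad rM^{10}\lesssim\eps_1,\qquad M\gtrsim1,\qquad|M^{(l)}|\lesssim M^{l+1}.
\end{equation}
Put $Q=M+|M'|$. We evaluate $r,M,Q$ at $s=\rho-d$, where $|d|\le\rho_0$. The constants are chosen in the order $K,\rho_0,\eps_1,\eps$, with $\eps\ll\eps_1^2$. Let $\mathcal F=\sum_{|\gamma|\le1}(|\pa_x^\gamma F_0|+|\pa_x^\gamma F_1|)$.

\begin{lemma}\label{main}
There is an absolute integer $n\ge1$ with the following property. Suppose that
\begin{equation}\label{hr}
|\pa^\gamma\bh|\le\eps_1r(\varphi-d)\qquad(|\gamma|\le2,\ \varphi\le3\rho_0).
\end{equation}
Then for each $l$, uniformly in $\tau$ and $d$,
\[
\int_{\rho\le2\rho_0}r^{-2l}|a_l|^2\,dx\,d\alpha=O_*\Big(1+\int_{\rho\le3\rho_0}r^{-2n-2}\mathcal F^2\,dx\,d\alpha\Big).
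\]
\end{lemma}

\begin{proof}
\emph{(a) Notation.}
Write $\sigma=e^\vartheta$ with $\vartheta\in\C/4\pi\ii\mathbb Z$. Integrals and adjoints refer to Lebesgue measure in $(x,\vartheta,\alpha)$, and $\pa$ without a subscript means $\pa_x$. For $0<\eta\le1$, set
\[
k=r|\sigma|,\qquad\psi=\Psi(k)=k+\frac{\eta k^2}{1+\eta k},\qquad\mu=\frac1{(1+k)M^6}.
\]
Then $1\le\Psi'\le2$, and derivatives of $\psi$ of order $l$ are $O(kM^l)$. Convergence of the integrals at $\sigma=\infty$ is justified in (e).

We consider functions $F$ that are holomorphic in $(\vartheta,\alpha)$ and are $O(|\sigma|^{n-1})$ at $\sigma=0$. Two conventions shorten the formulas.

First, $F$ is multiplied by a cutoff $\chi(\rho)$, equal to $1$ for $\rho\le2\rho_0$ and to $0$ for $\rho\ge3\rho_0$. On $\supp d\chi$ we have $r\gtrsim\eps_1\gg\eps$ and $M\lesssim1$. For the functions used in (d), all terms containing derivatives of $\chi$ are therefore $O_*(1)$ by \eqref{small}. We omit them.

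Second, we omit factors $(1+1/k)^C$, with $C$ absolute, from pointwise error bounds. They disappear on integration if $n$ is large. Indeed, the mean $\mathfrak m(k)$ of $|\pa^\gamma F|^2$ over $\Im\vartheta$ satisfies $k\mathfrak m'\ge2(n-1)\mathfrak m$. Integrating the derivative of $k^p\mathfrak m e^{-2\Psi}$ gives
\[
(p+2n-2)\int k^p|\pa^\gamma F|^2e^{-2\psi}\,d\vartheta\le4\int k^{p+1}|\pa^\gamma F|^2e^{-2\psi}\,d\vartheta\qquad(p>2-2n).
\]
By this and the Cauchy--Schwarz inequality, the weights $k^{-1}$ and $(1+k)^{-1}$ also give equivalent integrals.

For $0\le i\le3$, put $v=2\tilde g_i(x)\nabla\Phi$ and $\mathfrak c_i=\nabla\Phi\cdot\tilde g_i(x)\nabla\Phi$. Then
\[
\sigma^{-1}e^{-\sigma\Phi}p_ie^{\sigma\Phi}=E_i+O(\eps),\qquad E_i=\sigma^{-1}p_i+v\cdot\pa+\sigma\mathfrak c_i .
\]
For $i\ne j$ we have $|\mathfrak c_i|\asymp1$. By \eqref{hr}, $\mathfrak c_j$ and its first two derivatives are $O(\eps_1r)$. Put $f=e^{-\psi}F$ and
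\[
D=D_i[F]=e^{-\psi}\big(|\sigma|^{-1}|\pa^2F|+|\pa F|+kM|F|+1_{i\ne j}|\sigma||F|\big).
\]
In (b) and (c) we prove
\begin{equation}\label{scalar}
\int\mu D^2+1_{i=j}\int kQ|f|^2\lesssim\int e^{-2\psi}|E_iF|^2 .
\end{equation}
We call a term \emph{negligible} if it is $O(\int rk^{-1}M^4D^2)$. By \eqref{r}, such a term is $O(\eps_1\int\mu D^2)$.

\smallskip
\emph{(b) The commutator.}
The operators $Z_\vartheta=\pa_{\bar\vartheta}+\psi_{\bar\vartheta}$ and $Z_\alpha=\pa_{\bar\alpha}+\psi_{\bar\alpha}$ annihilate $f$. Write
\[
\mathcal E=e^{-\psi}E_ie^\psi=v\cdot(\pa+\nabla\psi)+\mathcal B,\qquad
\mathcal B=\sigma^{-1}p_i+O(rM)\pa+O(rkM^2)+\sigma\mathfrak c_i .
\]
For a function $\lambda(x,\alpha)=O(\eps)$, put
\[
V=v\cdot\pa+\lambda\pa_{\bar\alpha},\qquad \widehat V=V-2(V\log r)\pa_{\bar\vartheta},\qquad\mathcal L=\widehat V+\mathcal B .
\]
Since $\widehat Vk=0$, we have $\mathcal L=\mathcal E+\lambda Z_\alpha-2(V\log r)Z_\vartheta$. Thus $\mathcal Lf=\mathcal Ef$, and
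\[
\|\mathcal Ef\|^2=\|\mathcal L^*f\|^2+\langle[\mathcal L^*,\mathcal L]f,f\rangle .
\]

The operator $p_i$ is formally self-adjoint and $|\sigma|^{-1}=r/k$. So the commutators involving $\mathcal B$ but not $\mathfrak c_i$ are sums of terms
\[
O(|\sigma|^{-1}M)\pa^2,\quad O(rM^2)\pa,\quad O(rkM^3),\quad \big(O(|\sigma|^{-1}M^2)\pa+O(rM^3)\big)\pa_{\vartheta,\alpha},
\]
and their adjoints. Integrate one $x$-derivative by parts in the first term. Integrate $\pa_{\vartheta,\alpha}$ by parts in the last, using $\pa_{\bar\vartheta,\bar\alpha}f=O(kM)f$. All these terms are negligible. The commutators with $\sigma\mathfrak c_i$ are negligible if $i\neq j$, because then $|\sigma f|\le D$. If $i=j$, they are negligible up to $O(\eps_1\int kM|f|^2)$.

There remains $[\widehat V^*,\widehat V]=[\widehat V,\overline{\widehat V}]+O(\eps)$. If $i\ne j$, take $\lambda=0$. The contribution is $O(\int|\pa f||f|+kM^2|f|^2)$, which is negligible.

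Let $i=j$. A vector orthogonal to both $g_j\omega(\alpha)$ and $g_j\pa_\alpha\omega(\alpha)$ is a multiple of $\omega(\alpha)$. Hence
\begin{equation}\label{span}
|v\cdot\xi|+|\pa_\alpha v\cdot\xi|\gtrsim|\xi|\qquad(\xi\in\R^3).
\end{equation}
The $x$-part of $[V,\bar V]$ is $2\ii\Im\big((v\cdot\pa)\bar v+\lambda\overline{\pa_\alpha v}\big)\cdot\pa$. By \eqref{span}, we can choose $\lambda=O(\eps)$ to cancel its component normal to the plane spanned by $\Re v$ and $\Im v$. Then
\[
[V,\bar V]=Y-\bar Y,\qquad Y=\lambda_1v\cdot\pa+\lambda_2\pa_{\bar\alpha},
\]
where $\lambda,\lambda_1,\lambda_2$ and their derivatives are $O(\eps)$. With $\widehat Y=Y-2(Y\log r)\pa_{\bar\vartheta}$, we obtain
\[
[\widehat V,\overline{\widehat V}]=\widehat Y-\overline{\widehat Y}+2\ell\,(\pa_{\bar\vartheta}-\pa_\vartheta),\qquad\ell=(V\bar V+\bar Y)\log r .
\]
The function $\ell$ is real. By the choice of $K$, and since $M'<0$,
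\[
\ell=M'|V\rho|^2+M(V\bar V+\bar Y)\rho\le-c'Q
\]
for some $c'>0$. Since $Z_\vartheta f=0$, the term with $\ell$ contributes $-2\int\ell k\Psi'|f|^2\geq 2c'\int kQ|f|^2$. Holomorphy also gives $\widehat Yf=\lambda_1\widehat Vf=\lambda_1(\mathcal E-\mathcal B)f$. After an integration by parts, the contribution of $\widehat Y-\overline{\widehat Y}$ is negligible up to $O(\eps)(\|\mathcal Ef\|^2+\int k|f|^2)$. In all cases we conclude that
\begin{equation}\label{comm}
\|\mathcal L^*f\|^2+\int k|f|^2+1_{i=j}\int kQ|f|^2\lesssim\|\mathcal Ef\|^2+\eps_1\int\mu D^2 .
\end{equation}

\smallskip
\emph{(c) The gain from holomorphy.}
Let $Z$ be $Z_\vartheta$ or $Z_\alpha$. Since $[Z,Z^*]=O(kM^2)$, we have for each fixed $p$
\begin{equation}\label{Z}
\|M^pZ^*U\|^2\lesssim\|M^pZU\|^2+\int(1+k)M^{2p+2}|U|^2 .
\end{equation}
Applied to $U=f$, this gives $\|M^{-2}\mathcal E^*f\|^2\lesssim\|\mathcal L^*f\|^2+\int k|f|^2$.

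Let $E'$ be the derivative of $E_i^*$ with respect to $\bar\vartheta$ or $\bar\alpha$, according to the choice of $Z$. Then
\[
Z\mathcal E^*f=[Z,\mathcal E^*]f=E'f+O(rM^2)\pa f+O(kM^2)f .
\]
Pair this with $U=\mu E'f$. We have $|U|\lesssim\mu D$ and $|ZU|\lesssim\mu MD$. So \eqref{Z} gives $\|M^2Z^*U\|^2\lesssim\int\mu D^2$. Therefore
\begin{equation}\label{gain}
\int\mu|E'f|^2\lesssim\|M^{-2}\mathcal E^*f\|\Big(\int\mu D^2\Big)^{1/2}+\eps_1\int\mu D^2+\int k|f|^2 .
\end{equation}

The operator $E_i$ and its two parameter derivatives form an elliptic system. For $\eps=0$, the symbol of $E_i$ is $\mathsf e=\sigma^{-1}\zeta\cdot g_i\zeta$, where $\zeta=\sigma\omega(\alpha)+\ii\xi$. We claim that
\[
|\mathsf e|+|\pa_\vartheta\mathsf e|+|\pa_\alpha\mathsf e|\gtrsim|\sigma|^{-1}|\xi|^2+|\xi|+1_{i\ne j}|\sigma| .
\]
For $i=j$ this follows from $\pa_\vartheta\mathsf e=\sigma^{-1}\xi\cdot g_j\xi$ and \eqref{span}. For $i\ne j$, by homogeneity and the ellipticity of $p_i$, it suffices to exclude a common zero with $\sigma\neq0$. At such a zero, $\zeta\in\Sigma_i$ and $g_i\zeta$ is a multiple of $g_j\omega(\alpha)$. Since $s_i\ne s_j$, this forces $\zeta=0$. That is impossible, because $\Re(\sigma\omega(\alpha))\ne0$.

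Apply Plancherel's theorem in $x$ to $\mu^{1/2}f$, and absorb the $O(\eps)$ variation of the coefficients. We get
\[
\int\mu D^2\lesssim\|M^{-2}\mathcal E^*f\|^2+\sum_{E'}\int\mu|E'f|^2+\int k|f|^2 .
\]
Together with \eqref{gain} and \eqref{comm}, this proves \eqref{scalar} for small $\eps_1$.

\smallskip
\emph{(d) The system.}
Put $A=\sigma^na$. For $i\le2$, let $A_i=e^{-\sigma\Phi}\theta_i$, with $\theta_i$ formed from $w=e^{\sigma\Phi}A$. In the equation for $E_3A$ given by \eqref{red}, the term $\mathcal O^1\theta$ has leading part $\mathsf L(A_0,A_1,A_2)$. Here $\mathsf L(x,\alpha)$ is a bounded matrix, holomorphic in $\alpha$. We remove this part by setting
\[
A_3=\sigma^{1/2}\big(A-\sigma^{-1}\mathfrak c_3^{-1}\mathsf L(A_0,A_1,A_2)\big).
\]
Substituting in \eqref{red} and \eqref{eqa} gives, for $0\le i\le3$,
\[
e^{-\psi}|E_iA_i|\lesssim\sum_{m=0}^3\big(\eps e^{-\psi}|A_m|+|\sigma|^{-1/2}D_m[A_m]\big)+e^{-\psi}|\sigma|^{n+1}\mathcal F .
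\]
Apply \eqref{scalar} to each $A_i$ and add. The sum on the right is absorbed, because $r/k\lesssim\eps_1\mu$, $Q\gtrsim1$ and $\mu|\sigma|^2\gtrsim1$, under the conventions in (a). Hence
\begin{equation}\label{sys}
\int\mu e^{-2\psi}|A|^2\lesssim\sum_i\int\mu D_i[A_i]^2=O_*\Big(1+\int_{\rho\le3\rho_0}r^{-2n-2}\mathcal F^2\,dx\,d\alpha\Big).
\end{equation}
Let $\eta\to0$. Parseval's formula in $\Im\vartheta$ then gives the lemma, since $M^{-6}r^{-2n}\gtrsim1$.

\smallskip
\emph{(e) Convergence.}
Hypothesis \eqref{hr} persists when $d$ decreases. For $d=-\rho_0$ all integrals converge by \eqref{small}. Suppose \eqref{sys} holds with $\eta=0$ for some value of $d$. Increasing $d$ by at most $\tau^{-1}\log(3/2)$ multiplies $r$ by at least $2/3$. For $\eta>0$ we have $\Psi(k)\sim2k$ at infinity. So the integrals converge for the new $d$ and every $\eta>0$, and mollification in $x$ justifies the integrations by parts. Thus \eqref{sys} holds for the new $d$, with the same constants. Finitely many such steps reach the given $d$.
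\end{proof}

\step{Step 8. Vanishing of $\bh$.}
From now on the norms $\|\cdot\|_{s,T}$ are taken in $x\in B$, with weight $e^{-T\varphi}$. The letter $C$ denotes absolute constants, and we use only an absolute number of derivatives of the coefficients. We claim that there are an absolute $C_*$ and some $d_*>0$ such that, for large $T$ and $0\le d\le d_*$,
\begin{equation}\label{iter}
\|\bh\|_{2,T}\le e^{-Td}\quad\Longrightarrow\quad\|\bh\|_{2,2T}\le e^{-2T(d-C_*T^{-1}\log T)} .
\end{equation}

By \eqref{A}, \eqref{small} and Lemma \ref{carl} with a cutoff, we have on $\{\varphi\le3\rho_0\}$
\begin{equation}\label{S}
\|S(\cdot,z)\|_{2,T}\lesssim\eps\|\bh\|_{2,T}+O_*(T^Ce^{-3\rho_0T}).
\end{equation}
By Cauchy's formula in $z$, the same bound holds for $S$ and $\pa_zS$ at $z=\Phi(x)$. It also bounds the norm $\|\cdot\|_{1,T}$ of $\pa_xS$ there.

Assume the left side of \eqref{iter}. Put
\[
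\tau=T/(n+1),\qquad d'=d-CT^{-1}\log T,\qquad s=\varphi-d' .
\]
Interpolation on balls of radius $1/T$ gives $\pa^\gamma\bh=O_*(T^Ce^{T(\varphi-d)/2})$ for $|\gamma|\le12$. If the constant in $d'$ is large, it follows that $|\pa^\gamma\bh|\le T^{-11}e^{\tau s}$ where $s\le0$. Where $s>0$, use Taylor's formula in $x_1$, starting from $\{s=0\}$ or $\{x_1=0\}$. It gives $|\pa^\gamma\bh|\lesssim T^{-11}+\eps s^{10}$ for $|\gamma|\le2$. By \eqref{r}, hypothesis \eqref{hr} holds with $d'$ in place of $d$.

By \eqref{r} we also have $r^{-n-1}=O_*(T^C(1+e^{-Ts}))$. So \eqref{F} and \eqref{S} show that the right side in Lemma \ref{main} is $O_*(T^C)$. The mean value property on $|\alpha-\alpha_0|\le T^{-1/2}$ gives
\[
\|a_l(\cdot,\alpha_0)\|_{L^2(B(x,1/T))}=O_*(T^Ce^{l\tau\min(s,0)})\qquad(\varphi(x)\le\rho_0).
\]
Let $m=4(n+1)$. Interpolating again, we obtain on $\{\varphi\le\rho_0\}$
\begin{equation}\label{tail}
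\|a_l(\cdot,\alpha_0)\|_{m+5,2T}=O_*(T^Ce^{-2Td'})\qquad(l=m+1,\ m+2).
\end{equation}

Now take the coefficients of $\sigma^0,\dots,\sigma^{m+2}$ in \eqref{eqa}:
\[
\widetilde L_0a_l+\widetilde L_1a_{l-1}+\widetilde L_2a_{l-2}=F_l\qquad(a_{-1}=a_{-2}=0,\quad F_l=0\text{ for }l\ge2).
\]
Do this for the three values of $j$ and the $19$ values of $\alpha_0$. Regard $S$, $a_{m+1}$ and $a_{m+2}$ as data. We get a finite system for $\bh$ and the functions $a_0,\dots,a_m$. Give $\bh$ the Sobolev order $2$, give $a_l$ the order $l+3$, and give the $l$th equation the order $l+1$.

After conjugation by $e^{2T\varphi}$, the principal symbol of this system at $x=0$ is exactly \eqref{div}, with $\omega=\omega(\alpha_0)$ and $\kappa=\ii\xi+2T\mathbf e_1$. It is injective for all real $(\xi,T)\ne0$. Indeed, Lemma \ref{alg}(b) shows that $\bh=0$ for an element of the kernel. Since $\omega_2/\omega_3$ is not real, $\kappa$ is not parallel to $\omega$. So $\det P(\sigma\omega+\kappa)\not\equiv0$, and $a(\sigma)=0$.

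Plancherel's theorem and freezing of coefficients give the elliptic estimate with parameter for functions supported in a small neighborhood of $0$. That neighborhood and the constant are independent of $\eps$. Choose $d_*<\rho_0/2$ so that the neighborhood contains $\{x_1\ge0,\ \varphi\le2d_*\}$. Cut off between $\varphi=d_*$ and $\varphi=2d_*$. By \eqref{S} at $2T$ and \eqref{tail},
\[
\|\bh\|_{2,2T}\lesssim\eps\|\bh\|_{2,2T}+O_*\big(T^Ce^{-2Td'}+T^Ce^{-2Td_*}\big).
\]
We absorb the first term and bound the constant in $O_*$ by $T$. This proves \eqref{iter}.

Finally take $N\ge3C_*+4$, and large enough for the derivatives used above. Since $\bh$ is $C^N$ and vanishes for $x_1\le0$, we have $|\pa^\gamma\bh|\lesssim\varphi^{N-|\gamma|}$ for $x_1\ge0$. So for large $T$, the left side of \eqref{iter} holds with $d=(N-3)T^{-1}\log T$. Apply \eqref{iter} at $T,2T,4T,\dots$. The total decrease of $d$ is at most $3C_*T^{-1}\log T$. With $d_\infty=T^{-1}\log T>0$, we conclude that
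\[
\|\bh\|_{2,2^iT}\le e^{-2^iTd_\infty}\qquad\text{for all }i\ge0 .
\]
Hence $\bh=0$ on $B\cap\{\varphi<d_\infty\}$, which is a neighborhood of $0$. This contradicts \eqref{supp} and proves Theorem \ref{thm1}. \qed

\section{Smooth case: Proof of Theorem \ref{thm2}}

\noindent\textbf{Step 1. The exceptional sets are closed.}
The set $\mathcal X$ is open in the Fr\'echet space $C^\infty(\overline\Omega;\R^5)$, so it is a Baire space. Let $\Pi_1,\Pi_2,\dots$ be the vertical half-spaces defined by inequalities with rational coefficients. Let $\mathcal X_{l,m}$ be the set of $\bC\in\mathcal X$ for which some $\tC$ of the form \eqref{TI} satisfies
\[
\|\tC\|_{C^{N,1}(\overline\Omega)}\le l,\qquad\tC\ge l^{-1}\mathrm{Id},\qquad\|\tC-\bC\|_{L^\infty(\Omega\cap\Pi_m)}\ge l^{-1},
\]
and has the same DN map as $\bC$ on $\pa\Omega\cap\Pi_m$.

Suppose $\bC_i\in\mathcal X_{l,m}$ converges to $\bC\in\mathcal X$. By the Arzel\`a--Ascoli theorem, a subsequence of the associated $\tC_i$ converges in $C^N(\overline\Omega)$. The limit satisfies the three displayed conditions. The DN map is continuous with respect to uniform convergence of uniformly positive tensors, so equality of the data also persists. Hence $\mathcal X_{l,m}$ is closed in $\mathcal X$.

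\step{Step 2. Their complement is dense.}
By Theorem \ref{thm1}, $\mathcal X_{l,m}$ contains no tensor analytic near $\overline\Omega$. Tensors with polynomial moduli are dense in $\mathcal X$, so $\mathcal X_{l,m}$ is nowhere dense. Therefore $\mathcal G=\mathcal X\setminus\bigcup_{l,m}\mathcal X_{l,m}$ is a dense $G_\delta$ set containing the admissible analytic tensors.

Let $\bC\in\mathcal G$, and let $\tC$ be smooth, positive definite and of the form \eqref{TI}, with the same DN map on $\pa\Omega\cap\Pi$. Suppose $\tC(x)\ne\bC(x)$ for some $x\in\Omega\cap\Pi$. Since $\Omega$ is bounded, there is $m$ with $x\in\Pi_m$ and $\overline\Omega\cap\Pi_m\subset\Pi$. Then $\bC\in\mathcal X_{l,m}$ for large $l$, a contradiction. This proves Theorem \ref{thm2}. \qed

\end{document}
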